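\documentclass[10pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PH}{\mathcal{PH}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsl}{\mathfrak{sl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

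\title[Limit mixed Hodge structures of non-K\"ahler degenerations]{Limit mixed Hodge structures of non-K\"ahler degenerations of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Soldatenkov proved that maximally unipotent projective degenerations of compact hyperk\"ahler manifolds have limit mixed Hodge structures of Hodge-Tate type. We remove the projectivity assumption. For every degeneration of hyperk\"ahler manifolds over the disc we show that the limit mixed Hodge structures exist in all degrees, and that they are all of Hodge-Tate type exactly when the monodromy on $H^2$ is maximally unipotent. Neither the total space nor the components of the central fibre need to be K\"ahler.
\end{abstract}

\maketitle

\section{Introduction}

Deligne \cite{De} proposed to call a degeneration maximal when its limit mixed Hodge structure is of Hodge-Tate type. For projective degenerations of hyperk\"ahler manifolds, Soldatenkov \cite[Theorem 3.8]{So} showed that this holds in all degrees as soon as the logarithm $N$ of the monodromy satisfies $N^2\neq 0$ on $H^2$. These limits were studied further in \cite{GKLR}, \cite{HLSY} and \cite{Ha}. Their existence rests on the theorems of Schmid \cite{Sch}, which require a polarization. A family of hyperk\"ahler manifolds need not have one, even over $\bbR$, and for unpolarized families over the punctured disc the conclusion of Soldatenkov's theorem can fail.

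We prove that it is enough for the family to have a compact central fibre of any kind. Our main result (Theorem \ref{thm_main}) concerns an arbitrary proper morphism of complex spaces $\XX\to\Delta$ that is smooth over the punctured disc, with simple hyperk\"ahler fibres there. It states that the monodromy weight filtration and the limit Hodge filtration form a mixed Hodge structure on every $H^k$, and that all these structures are of Hodge-Tate type if and only if $N^2\neq0$ on $H^2$. We also show that the monodromy belongs to one of the three types known from the projective case (Proposition \ref{prop_types}).

Let us recall what is known without projectivity. If $\XX$ is K\"ahler, Schmid's theory applies with a real polarization. If the central fibre is a normal crossing divisor with K\"ahler components, Steenbrink's construction gives a mixed Hodge structure, whose weight filtration need not be that of $N$, see \cite[Chapter 11]{PS}, \cite{Sa}. For K3 surfaces one has the theory of Kulikov models \cite{Ku}, \cite{PP}. However, already for K3 surfaces the central fibre may contain surfaces of class VII, and a Kulikov modification need not exist \cite{Ni}. Smooth non-K\"ahler central fibres are studied in \cite{Po}, \cite{LS} and \cite{LiM}; in that case $N=0$.

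Since we have no Hodge theory on the central fibre, we use the growth of the volume (Lemma \ref{lem_volume}) and the topology of the nearby cycles (Lemma \ref{lem_definite}). These leave one possibility to exclude: $N$ might have a Jordan block like that of a parabolic automorphism. This is the main step (Proposition \ref{prop_key}). From such a block we obtain two families of closed positive currents on the smooth fibres whose classes become opposite on the central fibre, in contradiction with the maximum principle. The same argument proves the existence of limit mixed Hodge structures for all degenerations of K\"ahler manifolds with $h^{1,0}=h^{2,0}=0$ (Corollary \ref{cor_CY}). We do not know whether they exist for arbitrary K\"ahler fibres.

In section \ref{sec_examples} we describe maximal degenerations that admit no real polarization, and show that the existence of the central fibre can not be dropped from the hypotheses.

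\section{Degenerations without a polarization}

In this section we fix the notation, list the results that we use, and obtain two restrictions on the monodromy.

\subsection{Hyperk\"ahler manifolds}\label{sec_hk}

Let $X$ be a simple hyperk\"ahler manifold of dimension $2n$, that is, a simply-connected compact K\"ahler manifold with $H^{2,0}(X)$ generated by a symplectic form. The Beauville-Bogomolov-Fujiki form $q$ on $V=H^2(X,\bbQ)$ has signature $(3,b_2-3)$. The Fujiki relation implies that for some $c_X>0$
\begin{equation}\label{eqn_fujiki}
\int_X a^nb^n=c_X\,q(a,b)^n\qquad\text{whenever } q(a)=0.
\end{equation}
The product map $S^nV\to H^{2n}(X,\bbQ)$ is injective \cite{Ve}. The positive cone is the component of $\{a\in H^{1,1}(X,\bbR): q(a)>0\}$ that contains the K\"ahler classes. By a theorem of Huybrechts \cite[Erratum]{Hu}, every class in it is pseudoeffective, i.e.\ contains a closed positive $(1,1)$-current.

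By \cite{Ve} and \cite{LL}, the action of $\frso(V,q)$ on $V$ extends to an action on $H^\bullet(X,\bbQ)$ by derivations, defined in terms of the cup product alone. It determines the Hodge structures as follows. For isotropic $v,v'\in V_\bbC$ with $q(v,v')\ne0$, let $h_{v,v'}\in\frso(V_\bbC,q)$ act by $1$ on $v$, by $-1$ on $v'$ and by $0$ on $\langle v,v'\rangle^\perp$. If $\sigma$ spans $H^{2,0}(X)$, then $h_{\sigma,\bar\sigma}$ acts on $H^{p,k-p}(X)$ by $p-k/2$.

Let $F^p_vH^k$ be the sum of the eigenspaces of $h_{v,v'}$ in $H^k(X,\bbC)$ with eigenvalues $\ge p-k/2$. This filtration depends only on the line $\bbC v$. The map $\bbC v\mapsto F_v^\bullet$ is $\mathrm{Spin}(V_\bbC,q)$-equivariant, hence holomorphic, and $F_\sigma^\bullet$ is the Hodge filtration.

\subsection{Degenerations}\label{sec_deg}

Let $\Delta$ be a disc with coordinate $t$, which we shrink whenever necessary. Let $\tilde\Delta\to\Delta^*$ be the universal covering, with coordinate $z=s+iy$, where $t=e^{2\pi iz}$.

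\begin{defn}
A degeneration is a proper morphism of complex spaces $\pi\colon\XX\to\Delta$ that is smooth over $\Delta^*$, with connected K\"ahler fibres $X_t$ for $t\ne0$. It is a hyperk\"ahler degeneration if these fibres are simple hyperk\"ahler.
\end{defn}

Put $\tilde\XX=\XX\times_\Delta\tilde\Delta$, $H^k=H^k(\tilde\XX,\bbQ)$ and $V=H^2$. The fibre $X_z$ of $\tilde\XX$ defines a Hodge filtration $F_z^\bullet$ on $H^k_\bbC$. Let $\tau$ be the deck transformation $z\mapsto z+1$. Some power $(\tau^*)^d$ is unipotent, and we put $N=-\frac1d\log(\tau^*)^d$. Let $W_\bullet$ be the weight filtration of $N$ on $H^k$, centred at $k$.

\begin{defn}
We say that the limit mixed Hodge structure (MHS) on $H^k$ exists, if $e^{-zN}F_z^\bullet$ has a limit $F^\bullet_{\lim}$ for $y\to\infty$ and $(H^k,W_\bullet,F^\bullet_{\lim})$ is a mixed Hodge structure. It is of Hodge-Tate type if its only non-zero Hodge numbers are the $h^{p,p}$.
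\end{defn}

These notions are not affected by finite base change or by modifications of the central fibre. By semistable reduction \cite{KKMS} we may therefore assume from now on that $\XX$ is a manifold and that $X_0=\sum Y_i$ is a reduced divisor with simple normal crossings. It is connected, and covered by charts with coordinates $w_j$ in which $t=w_0\cdots w_k$. In such a chart we write
$$
\zeta_j=\frac{\log w_j}{2\pi i}=\vartheta_j+ir_j\quad (0\le j\le k),\qquad \sum \zeta_j=z.
$$

The following facts need no K\"ahler assumption, see \cite{Cl}, \cite[\S2]{St} and \cite{Di}. The space $\XX$ retracts onto $X_0$. We have $H^\bullet_\bbR=\mathbb{H}^\bullet(X_0,\Psi)$, where the complex of nearby cycles $\Psi$ is the restriction to $X_0$ of the direct image of the real de Rham complex of $\tilde\XX$. At the origin of a chart the cohomology of $\Psi$ is the exterior algebra on $d\vartheta_0,\ldots,d\vartheta_k$ modulo the ideal generated by $\sum d\vartheta_j$, and $\tau^*$ acts trivially on it. Hence $\tau^*=e^{-N}$, $N^3=0$ on $V$, and $H^1(X_0,\bbQ)$ injects into $H^1$. Finally, $R^k\pi_*\Omega^\bullet_{\XX/\Delta}(\log X_0)$ is the canonical extension of the flat bundle: its sections are $e^{zN}v(t)$, with $v\colon\Delta\to H^k_\bbC$ holomorphic.

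We put $d^c=i(\bar\partial-\partial)$. Choose metrics on the bundles $\OO(Y_i)$, and let $u_i$ be the logarithm of the norm of the canonical section. We can arrange that $\sum u_i=\log|t|$. The form $-dd^cu_i$ extends from $\XX\setminus Y_i$ to a smooth form $\Theta_i$ on $\XX$. Fix a Hermitian form $\omega$ on $\XX$ and put
$$
\omega_{\log}=\omega+\sum du_i\wedge d^cu_i.
$$
In a chart this metric is equivalent to $\sum_{j\le k}|dw_j/w_j|^2+\sum_{j>k}|dw_j|^2$.

\subsection{First restrictions on the monodromy}

Let $\pi$ be a hyperk\"ahler degeneration. The image of $R^2\pi_*\Omega^{\ge2}_{\XX/\Delta}(\log X_0)$ in the canonical extension is coherent of rank one. Taking its saturation, we find a nowhere vanishing holomorphic map $\psi\colon\Delta\to V_\bbC$ with
$$
H^{2,0}(X_z)=\bbC\, e^{zN}\psi(t).
$$
The vector $\psi_0=\psi(0)$ is isotropic. Consider the real polynomial
\begin{equation}\label{eqn_P}
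P(y)=q(e^{2iyN}\psi_0,\bar\psi_0)=q(\psi_0,\bar\psi_0)+2iy\,q(N\psi_0,\bar\psi_0)+2y^2q(N\psi_0,N\bar\psi_0).
\end{equation}
Let $\Omega$ be a generator of the invertible sheaf $\pi_*\Omega^{2n}_{\XX/\Delta}(\log X_0)$. The next lemma compares $P$ with the usual local estimates for the volume, cf.\ \cite{KS}, \cite{BJ}.

\begin{lem}\label{lem_volume}
We have $P(y)>0$ for $y\gg0$, and $\int_{X_t}\Omega\wedge\bar\Omega\sim C\,P(y)^n$ with $C>0$. If $P$ is constant, then $N\psi_0=0$.
\end{lem}

\begin{proof}
Since $\psi_0^n\neq0$, the class of $\Omega$ is $c(t)e^{zN}(\psi(t)^n)$ with $c$ holomorphic on $\Delta$. By (\ref{eqn_fujiki}),
$$
\int_{X_t}\Omega\wedge\bar\Omega=c_X|c(t)|^2\,q(e^{zN}\psi,\overline{e^{zN}\psi})^n,\qquad 0<q(e^{zN}\psi,\overline{e^{zN}\psi})=P(y)+O(|t|y^2).
$$
The form $\Omega$ is not divisible by $t$, so it is non-zero on some $Y_i$, and the integral is bounded away from zero. Thus $c(0)\ne0$ and $P\neq0$, and the first two claims follow.

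Assume that $P$ is constant. By Fatou's lemma each $\Omega|_{Y_i}$ is square-integrable, so it has no poles. In a chart write
$$
\Omega=f\,\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_k}{w_k}\wedge dw_{k+1}\wedge\dots\wedge dw_{2n}.
$$
Then $f$ vanishes on the singular locus of $X_0$, so it lies in the ideal generated by the monomials $t/w_j$, $0\le j\le k$. It follows that the $L^1$-norm of $\Omega$ on $(X_t,\omega_{\log})$ is bounded.

Let $v\in H^{2n}_\bbC$. By the Dolbeault resolution, the section $e^{zN}v$ is represented by a form with smooth coefficients and logarithmic poles along $X_0$. This form and its conjugate are bounded with respect to $\omega_{\log}$. Integrating the conjugate against $\Omega$, we see that $\int e^{2iyN}(\psi_0^n)\cdot\bar v$ is a bounded polynomial in $y$. As $v$ is arbitrary, $0=N(\psi_0^n)=n\psi_0^{n-1}N\psi_0$. The injectivity of $S^nV\to H^{2n}$ gives $N\psi_0=0$.
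\end{proof}

Define a symmetric form on $V_\bbR$ by $Q(a,b)=q(Na,Nb)=-q(N^2a,b)$. Its kernel is $\ker N^2$. For Kulikov models of K3 surfaces the following lemma reflects the relation between $N^2$ and the triple points, see \cite{FS}.

\begin{lem}\label{lem_definite}
The form $Q$ is positive or negative semi-definite.
\end{lem}

\begin{proof}
The operator $N$ acts on the perverse sheaf $\Psi[2n]$ and is zero on its cohomology sheaves. Hence $N^{k+1}=0$ near a point that lies on $k+1$ components. So the image of $N^{2n}$ is a perverse sheaf supported at the finitely many points $p$ that lie on $2n+1$ components. Let $M_p$ be the Milnor fibre at such a point. The map $N^{2n}$ on $H^{2n}_\bbR$ factors as
$$
H^{2n}_\bbR\to\bigoplus_p H^{2n}(M_p,\bbR)\to\bigoplus_pH^{2n}_c(M_p,\bbR)\to H^{2n}_\bbR,
$$
where the middle arrow is a direct sum of maps determined by the germs of $\pi$ at the points $p$. By Poincar\'e duality each of these maps is a bilinear form on the line $H^{2n}(M_p,\bbR)$. All the germs are isomorphic, so these forms have the same sign. Therefore $B(v,v')=\int N^{2n}v\cdot v'$ is a semi-definite symmetric form on $H^{2n}_\bbR$.

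For $a\in V_\bbR$ the class $N^2a$ is isotropic, and $N^{2n}(a^n)=2^{-n}(2n)!\,(N^2a)^n$. By (\ref{eqn_fujiki}) we get $B(a^n,b^n)=C\,Q(a,b)^n$ with $C\neq 0$. If $Q(a,a)=0$, then $a^n$ lies in the kernel of $B$, and so $a$ lies in the kernel of $Q$. This means that $Q$ is semi-definite.
\end{proof}

\section{Limits of pseudoeffective classes}

In this section $\pi$ is any semistable degeneration with $b_1(X_t)=0$. Then $H^1(X_0,\bbR)=0$. The first real cohomology group of the dual complex of $X_0$ injects into this group, so it also vanishes.

\subsection{Positivity on the central fibre}

Let $\PH\simeq\OO_{X_0}/\bbR$ be the sheaf of imaginary parts of holomorphic functions on $X_0$, and put $\BC=H^1(X_0,\PH)$. There is an exact sequence
$$
0\to H^1(X_0,\OO_{X_0})\to\BC\xrightarrow{\ \cl\ }H^2(X_0,\bbR).
$$
We denote the \v Cech differential by $\delta$. An element of $\BC$ restricts to a real Bott-Chern class of type $(1,1)$ on each $Y_i$: one writes the cocycle as $\delta f$ with $f$ smooth and takes $dd^cf$. If $f_\alpha$ are local equations of $Y_j$, the cocycle $\log|f_\beta/f_\alpha|$ defines an element $[Y_j]\in\BC$, whose restrictions are represented by $\Theta_j$. We have $\sum[Y_j]=0$.

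\begin{defn}
Real linear combinations of the $[Y_j]$ are called vertical. An element $\xi\in\BC$ is called positive, if for some vertical $Z$ the restriction of $\xi+Z$ to every $Y_i$ is pseudoeffective.
\end{defn}

\begin{lem}\label{lem_salient}
\begin{enumerate}
\item If $\sum m_j[Y_j]$ is pseudoeffective on every $Y_i$, then all $m_j$ are equal.
\item If $\xi_1,\ldots,\xi_r$ are positive and $\sum\xi_l=0$, then every $\xi_l$ is vertical.
\item If $\xi$ is vertical, then $\cl(\xi)$ maps to zero in $V_\bbR$. If moreover $\cl(\xi)=0$, then $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By the maximum principle, a positive $dd^c$-exact $(1,1)$-current on a compact complex manifold is zero.

(1) Otherwise there is a component $Y_i$ with $m_i$ maximal that meets a component with a smaller coefficient. The restriction of $\sum_j(m_i-m_j)[Y_j]$ to $Y_i$ is the class of a non-zero effective $\bbR$-divisor. Its negative is pseudoeffective, which is impossible.

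(2) Choose vertical $Z_l$ as in the definition. By (1) we have $\sum Z_l=0$. So on each $Y_i$ the pseudoeffective classes $\xi_l+Z_l$ add up to zero, and each of them vanishes there. A cocycle representing $\xi_l+Z_l$ is thus equal to $\delta f_i$ on $Y_i$, with $f_i$ a pluriharmonic cochain. The differences $f_i-f_j$ are pluriharmonic functions on the compact manifolds $Y_i\cap Y_j$, so they are locally constant. They form a $1$-cocycle on the dual complex, and after adding constants to the $f_i$ we may assume that they vanish. The $f_i$ then glue to a cochain of $\PH$, hence $\xi_l+Z_l=0$.

(3) Up to a universal non-zero factor, $\cl[Y_j]$ is the Chern class of $\OO(Y_j)$, and this bundle is trivial on $X_t$. In the exact sequence
$$
H^1(\XX\setminus X_0,\bbR)\to\bigoplus_j\bbR\, Y_j\to H^2(\XX,\bbR)=H^2(X_0,\bbR)
$$
the first term is one-dimensional, because $b_1(X_t)=0$. So the only relations among the $\cl[Y_j]$ are the multiples of their sum.
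\end{proof}

Positive elements arise as limits of currents on the smooth fibres. The convexity argument in the next proof is familiar from the polarized case, cf.\ \cite{LiY}.

\begin{lem}\label{lem_limit}
Let $\xi\in\BC$, and let $\theta$ be a smooth real $(1,1)$-form on $\XX$ whose restriction to each $Y_i$ is closed and represents $\xi|_{Y_i}$. Assume that for a sequence of non-zero $t\to0$ there are numbers $\epsilon_t\to0$ and quasi-plurisubharmonic functions $\phi_t\not\equiv-\infty$ on $X_t$ with
$$
\theta+\epsilon_t\omega+dd^c\phi_t\ge0\quad\text{on }X_t.
$$
Then $\xi$ is positive.
\end{lem}

\begin{proof}
Cover a neighbourhood of $X_0$ by finitely many closed polydiscs $\{|w_l|\le\varepsilon\}$ contained in charts. Let $K_i$ be the union, over the polydiscs that meet $Y_i$, of the subsets
$$
\{|w_l|=\varepsilon\text{ for all }l\le k,\ l\neq j\},\qquad\text{where } Y_i=\{w_j=0\}.
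$$
This is a compact set that meets $X_0$ only in $Y_i^\circ=Y_i\setminus\mathrm{Sing}(X_0)$. Let $M_i$ be the maximum of $\phi_t$ on $K_i\cap X_t$. It is finite, because this set is not pluripolar. Normalize $\phi_t$ so that $\max M_i=0$, and put $\mu_i=M_i/\log|t|\ge 0$ and $\mu=1+\sum\mu_i$.

In a chart the function $\phi_t+C|w|^2$ is plurisubharmonic on $X_t$, with $C$ independent of $t$. Its maximum over the points of the polydisc with given $r_0,\ldots,r_k$ is a convex function of $(r_0,\ldots,r_k)$. The domain of this function is a simplex. Its vertices correspond to subsets of the $K_i$, and its barycentric coordinates are $u_i/\log|t|+O(1/y)$. Therefore the functions
$$
\phi_t'=\mu^{-1}\Big(\phi_t-\sum\mu_iu_i\Big)
$$
are uniformly bounded above on $X_t$. On $K_i\cap X_t$ we have $\sum\mu_ju_j=M_i+O(\mu)$, so the maximum of $\phi_t'$ on this set is uniformly bounded below. Moreover,
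$$
\mu^{-1}\Big(\theta+\epsilon_t\omega-\sum\mu_j\Theta_j\Big)+dd^c\phi'_t\ge0.
$$

Pass to a subsequence with $\mu^{-1}\to m$ and $\mu_j/\mu\to m_j$. Then $m+\sum m_j=1$ and $\min m_j=0$. The family is locally a product along the connected manifold $Y_i^\circ$. By the compactness theorem for plurisubharmonic functions, a subsequence of $\phi'_t$ converges in $L^1_{\mathrm{loc}}$ to a quasi-plurisubharmonic function on $Y_i^\circ$. The limit is bounded above, so it extends to $Y_i$. Thus $m\xi-\sum m_j[Y_j]$ is pseudoeffective on every $Y_i$. Lemma \ref{lem_salient}(1) shows that $m\neq 0$, and we divide by $m$.
\end{proof}

\subsection{Logarithmic cocycles}

A class that is not monodromy invariant does not come from $\XX$. To represent such classes we use a small model of $\Psi$. For holomorphic functions $F$ and $G$ put
\begin{equation}\label{eqn_bracket}
\{F,G\}=\Re(dF\wedge d\bar G)=-dd^c(\Re F\cdot\Im G).
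\end{equation}
This is a closed real $(1,1)$-form, skew-symmetric in $F$ and $G$. For example, $\{\zeta_j,\zeta_l\}=d\vartheta_j\wedge d\vartheta_l+dr_j\wedge dr_l$. Define three sheaves on $X_0$, consisting of functions or forms on the preimages in $\tilde\XX$ of small open subsets of $\XX$:
\begin{itemize}
\item $\KK^1$ is generated by $1$, $s$, $r_j$ and $sr_j$ over the real smooth functions on $\XX$;
\item $\KK^0$ consists of the holomorphic functions $e$ with $\Im e\in\KK^1$;
\item $\KK^2=dd^c\KK^1+\sum\bbR\{\zeta_j,\zeta_l\}$.
\end{itemize}
A change of chart adds holomorphic functions to the $\zeta_j$, so by (\ref{eqn_bracket}) these sheaves are well defined. They form a complex with differentials $e\mapsto-\Im e$ and $p\mapsto dd^cp$. The maps $e\mapsto\Re e$, $p\mapsto d^cp$ and the inclusion of $\KK^2$ define a $\tau$-equivariant morphism $\KK^\bullet\to\Psi$.

\begin{lem}\label{lem_K}
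\begin{enumerate}
\item This morphism induces an isomorphism $\mathbb{H}^2(X_0,\KK^\bullet)\simeq V_\bbR$.
\item The operator $(\tau^*-1)^2$ is zero on $\KK^1$ and $\KK^2$, and maps $\KK^0$ to the real constants.
\item We have $\KK^0\subset\OO_\XX[z]|_{X_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We check that the morphism is bijective on the cohomology sheaves of degree $\le2$. This is clear in degree zero. Surjectivity in degrees one and two follows from $d^cr_j=-d\vartheta_j$ and the formula for $\{\zeta_j,\zeta_l\}$. If $p\in\KK^1$ and $d^cp=df$, then $f-ip\in\KK^0$, which gives injectivity in degree one. In degree two the relations among the classes of the $\{\zeta_j,\zeta_l\}$ are spanned by $\sum_j\{\zeta_j,\zeta_l\}=\{z,\zeta_l\}=-dd^c(sr_l)$, and these lie in $dd^c\KK^1$.

(2) Sections of $\KK^1$ are affine in $s$ with $\tau$-invariant coefficients, and the forms $\{\zeta_j,\zeta_l\}$ are invariant. So for $e\in\KK^0$ the holomorphic function $(\tau^*-1)^2e$ is real.

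(3) By (2), $N=-\log\tau^*$ is defined on $\KK^\bullet$ and $N^2=(\tau^*-1)^2$. For $e\in\KK^0$ the functions $e'=Ne+zN^2e$ and $e''=e+ze'-\frac12z^2N^2e$ are $\tau$-invariant. A holomorphic function on the complement of $X_0$ whose imaginary part is $O(y)$ extends across $X_0$: its Laurent expansion at a smooth point of $X_0$ has no negative terms. Estimating on $0\le s\le1$, we apply this first to $e'$ and then to $e''$.
\end{proof}

After shrinking $\Delta$, every $a\in V_\bbR$ is therefore represented, on a finite open cover $\{U_\alpha\}$ of $\XX$, by cochains $e_{\alpha\beta\gamma}$, $p_{\alpha\beta}$, $\kappa_\alpha$ with values in $\KK^0$, $\KK^1$, $\KK^2$, such that
$$
\delta e=0,\qquad\delta p=\Im e,\qquad\delta\kappa=dd^cp.
$$
Choose a partition of unity $\chi_\alpha$. For a holomorphic $1$-cochain $b$ on $\XX$ put
$$
\Theta(b)=\sum_\alpha\chi_\alpha\,dd^c\sum_\beta\chi_\beta\Im b_{\beta\alpha},\qquad
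E=\sum_\alpha\chi_\alpha\Big(\kappa_\alpha-dd^c\sum_\beta\chi_\beta p_{\beta\alpha}\Big).
$$
The form $\Theta(b)$ is smooth on $\XX$ and $\bbR$-linear in $b$. The form $E$ on $\tilde\XX$ is linear in the cocycle.

\begin{lem}\label{lem_rep}
The image of $a$ in $H^2(X_z,\OO)$ is the class of $e|_{X_z}$. If $e=\delta b$ on $X_z$, then $(\Theta(b)+E)|_{X_z}$ is a closed real $(1,1)$-form in the class $a$. For $0\le s\le 1$ and $y\gg0$ we have $\pm E\le C(y\,\omega+\omega_{\log})$ on $X_z$.
\end{lem}

\begin{proof}
On $X_z$ the holomorphic functions, the real smooth functions and the closed real $(1,1)$-forms, with the above differentials, form a resolution of $\bbR$. Its projection to the first term induces the map $H^2(X_z,\bbR)\to H^2(X_z,\OO)$. This proves the first claim. If $e=\delta b$, then $p-\Im b$ is a cocycle on $X_z$. It equals $\delta f$ for $f_\alpha=\sum_\beta\chi_\beta(p-\Im b)_{\beta\alpha}$. So $(e,p,\kappa)$ is cohomologous to $(0,0,\kappa-dd^cf)$, and the global form $\kappa-dd^cf$ equals $\Theta(b)+E$. The estimate holds because $r_j=O(y)$, $dd^cr_j=0$, and $d\zeta_j$ is bounded with respect to $\omega_{\log}$.
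\end{proof}

\subsection{The obstruction}

Let $x\in V_\bbR$ and $\ell=N^2x$. For $\lambda\in\bbR$ put
\begin{equation}\label{eqn_v}
v_\lambda=e^{-iyN}(y^{-2}x+\lambda\ell)=y^{-2}x-iy^{-1}Nx+(\lambda-\tfrac12)\ell.
\end{equation}
The limits of $v_0$ and $v_1$ are opposite. This suggests that $y^{-2}x$ and $y^{-2}x+\ell$ can not both stay pseudoeffective, unless $\ell=0$. The next proposition makes this precise. In the application, $\Pi$ will be the projection to $H^{1,1}$.

\begin{prop}\label{prop_key}
Let $\Pi(t,t',\eta)$ be a holomorphic function near $0\in\bbC^3$ with values in $\mathrm{End}(V_\bbC)$, such that $\Pi(0,0,\eta)$ fixes $x$, $Nx$ and $\ell$ for all $\eta$. Assume that for $\lambda=0,1$ the class
$$
a_\lambda(z)=e^{zN}\,\Pi(t,y^2\bar t,y^{-1})\,v_\lambda
$$
is a real pseudoeffective $(1,1)$-class on $X_z$, for all $z$ with $0\le s\le1$ and $y\gg0$ outside a countable set. Then $\ell=0$.
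\end{prop}

\begin{proof}
Assume that $\ell\ne0$, so that $x$, $Nx$, $\ell$ are linearly independent. We consider only those $z$ that are allowed in the statement. The vector $\tilde a_\lambda=e^{-zN}a_\lambda$ is a holomorphic function of $t$, $t'=y^2\bar t$ and $\eta=y^{-1}$, and
\begin{equation}\label{eqn_a}
\tilde a_\lambda(t,0,0)=(\lambda-\tfrac12)\Pi(t,0,0)\ell,\qquad a_\lambda=y^{-2}e^{sN}x+\lambda\ell+O(|t|y^4).
\end{equation}
Below we refine the cover finitely many times, and fix the partition of unity afterwards.

\emph{Step 1: the cocycles.} Choose cocycles $(e(a),p(a),\kappa(a))$ depending linearly on $a\in V_\bbR$, so that those of $Nx$ and $\ell$ are obtained from that of $x$ by applying $N$ and $N^2$. By Lemma \ref{lem_K}(2) the cocycle of $\ell$ is $(c,0,0)$, where $c$ is real and locally constant. So the class $[c]\in H^2(X_0,\bbR)$ maps to $\ell$, and $E(\ell)=0$. By (\ref{eqn_a}) and Lemma \ref{lem_rep}, $E(a_\lambda)\le C(y^{-1}\omega+y^{-2}\omega_{\log})$. The function $\Phi=\sum u_i^2$ satisfies $dd^c\Phi\ge 2\omega_{\log}-Cy\,\omega$. Hence on $X_z$
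\begin{equation}\label{eqn_E}
E(a_\lambda)\le C_1y^{-1}\omega+C_2y^{-2}dd^c\Phi.
\end{equation}

By Lemma \ref{lem_K}(3), $e(a)$ is a polynomial in $z$ whose coefficients are holomorphic $2$-cocycles on $\XX$. Let $e_0(a)$ be its constant term, extended $\bbC$-linearly to $V_\bbC$. Let $M$ be the stalk of $R^2\pi_*\OO_\XX$ at $0$. The map $V_\bbR\to M[z]$, $a\mapsto[e(a)]$, intertwines $\tau^*=e^{-N}$ with the substitution $z\mapsto z+1$. So $[e(a)]=[e_0(e^{-zN}a)]$ for integer $z$, and hence identically. On $\langle x,Nx,\ell\rangle$ the same identity holds for the cocycles themselves. We get
\begin{equation}\label{eqn_e}
e(a)=e_0(e^{-zN}a)+\delta b'(z,a),
\end{equation}
where the holomorphic cochain $b'$ is polynomial in $z$, linear in $a$, and zero on $\langle x,Nx,\ell\rangle$. By (\ref{eqn_a}), for $y\to\infty$ we have $b'(z,a_\lambda)\to0$ and $e(a_\lambda)\to(\lambda-\frac12)c$.

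\emph{Step 2: solving $\delta b=e$.} The module $M$ may have torsion, which causes poles. Consider the homomorphism $\iota\colon V_\bbC\otimes\bbC\{t\}\to M$ induced by $e_0$. Choose a basis $g_j(t)$ of its source, so that $\ker\iota$ is generated by $t^{k_j}g_j$, $1\le j\le r$, with $k_j\ge0$. Write $t^{k_j}e_0(g_j)=\delta b_j$ with $b_j$ holomorphic on $\XX$.

For $k_j>0$ the restrictions $b_j|_{X_0}$ are cocycles. Their classes in $H^1(X_0,\OO_{X_0})$ are linearly independent, because the connecting homomorphism to $M$ sends them to the linearly independent elements $\iota(t^{k_j-1}g_j)$.

By coherence and generic base change, for small $t\neq0$ the kernel of the map $V_\bbC\to H^2(X_t,\OO)$ induced by $e_0$ is spanned by $g_1(t),\ldots,g_r(t)$. Since $a_\lambda$ has type $(1,1)$, this kernel contains $\tilde a_\lambda$, by (\ref{eqn_e}) and Lemma \ref{lem_rep}. Let $c_{\lambda j}(t,t',\eta)$ be the coordinates of $\tilde a_\lambda$ in the basis $g_j(t)$; they are holomorphic. For each $z$ define a holomorphic cochain on $\XX$ as the linear combination with constant coefficients
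$$
b_\lambda(z)=\sum_{j\le r}t^{-k_j}c_{\lambda j}(t,y^2\bar t,y^{-1})\,b_j+b'(z,a_\lambda).
$$
Then $\delta b_\lambda(z)=e(a_\lambda)$ on $X_z$. We now use that $a_\lambda$ is pseudoeffective. Lemma \ref{lem_rep}, the $dd^c$-lemma on $X_z$ and (\ref{eqn_E}) give a quasi-plurisubharmonic function $\phi$ with
\begin{equation}\label{eqn_pos}
\Theta(b_\lambda(z))+C_1y^{-1}\omega+dd^c\phi\ge0\quad\text{on }X_z.
\end{equation}

\emph{Step 3: the leading terms.} The coefficient $t^{-k_j}c_{\lambda j}$ is a convergent series in the monomials
$$
t^{m-k_j}\,\bar t^{\,m'}y^{2m'-m''},\qquad m,m',m''\ge0.
$$
Such a monomial is the product of its modulus $|t|^{m+m'-k_j}y^{2m'-m''}$ and of $e^{2\pi ids}$, with frequency $d=m-k_j-m'$. For a given power of $|t|$ there are finitely many pairs $(m,m')$, and the power of $y$ is bounded above. So among the function $1$ and the moduli of all monomials that occur, for $\lambda=0,1$ and $j\le r$, there is one of fastest growth. Denote it by $R(y)$. For $y\to\infty$ we have
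$$
R^{-1}t^{-k_j}c_{\lambda j}\to f_{\lambda j}(s),
$$
where the $f_{\lambda j}$ are trigonometric polynomials. For fixed $j$, the modulus and the frequency determine the monomial. So if $R\ne1$, then some $f_{\lambda j}$ is non-zero, and those with $k_j=0$ vanish.

We claim that $f_{0j}+f_{1j}$ has no constant term. A monomial of modulus $R$ has $m+m'\le k_j$. If its frequency is zero, then $m'=0$ and $m=k_j$. Its modulus is then $y^{-m''}$, which forces $m''=0$. So it comes from $c_{\lambda j}(t,0,0)$, and by (\ref{eqn_a}) we have $c_{0j}(t,0,0)=-c_{1j}(t,0,0)$. This proves the claim.

Let $S=\{0,1/D,\ldots,(D-1)/D\}$, where $D$ is more than twice the degree of each $f_{\lambda j}$. Then $\sum_{s\in S}(f_{0j}(s)+f_{1j}(s))=0$, and a non-zero $f_{\lambda j}$ does not vanish on all of $S$.

\emph{Step 4: passing to the central fibre.} For fixed $s\in S$ the cochains $R^{-1}b_\lambda(z)$ converge, in a finite-dimensional space, to $b^s_\lambda=\sum_j f_{\lambda j}(s)b_j$. Passing to the limit in $\delta b_\lambda(z)=e(a_\lambda)$, we find that on $X_0$
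$$
\delta b_\lambda^s=(\lambda-\tfrac12)c\quad\text{if }R=1,\qquad \delta b_\lambda^s=0\quad\text{if }R\neq1.
$$
In both cases $\Im b^s_\lambda$ defines an element $\xi^s_\lambda\in\BC$, represented on each $Y_i$ by $\Theta(b^s_\lambda)$. Dividing (\ref{eqn_pos}) by $R$ and applying Lemma \ref{lem_limit}, we see that $\xi^s_\lambda$ is positive. By Step 3 the sum of all $\xi_\lambda^s$ is zero. So they are all vertical, by Lemma \ref{lem_salient}(2).

We conclude with Lemma \ref{lem_salient}(3). If $R=1$, then $\cl(\xi_1^s)=\frac12[c]$ maps to zero in $V_\bbR$, contrary to $\ell\neq0$. If $R\ne1$, then $\cl(\xi^s_\lambda)=0$, so $\xi^s_\lambda=0$, and $b^s_\lambda$ is zero in $H^1(X_0,\OO_{X_0})$. By the linear independence in Step 2 all $f_{\lambda j}$ vanish on $S$, contrary to Step 3.
\end{proof}

\section{Limit mixed Hodge structures of arbitrary degenerations}

We return to a hyperk\"ahler degeneration. Let $\nu\in\{0,1,2\}$ be the degree of the polynomial (\ref{eqn_P}).

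\subsection{The monodromy action}

\begin{prop}\label{prop_types}
One of the following holds on $V$:
\begin{enumerate}
\item[(I)] $\nu=0$, $N=0$ and $q(\psi_0,\bar\psi_0)>0$;
\item[(II)] $\nu=1$, $N$ has rank two, $N^2=0$ and $i\,q(N\psi_0,\bar\psi_0)>0$;
\item[(III)] $\nu=2$, $N$ has rank two, $N^2\neq0$ and $q(N\psi_0,N\bar\psi_0)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
The inequalities follow from Lemma \ref{lem_volume}. Note that if $Q(a,a)>0$, then $\langle a,Na,N^2a\rangle$ has signature $(2,1)$. We first choose an $N$-invariant non-degenerate subspace $U\subset V_\bbR$ with two positive directions.

If $\nu=2$, then $Q(\psi_0,\bar\psi_0)>0$, so $Q\ge0$ by Lemma \ref{lem_definite}. We take $U=\langle a,Na,N^2a\rangle$ with $Q(a,a)>0$. If $\nu\le1$, then $Q(\psi_0,\bar\psi_0)=0$, and Lemma \ref{lem_definite} gives $N^2\psi_0=0$. Together with Lemma \ref{lem_volume} this shows that $N^{\nu+1}\psi_0=0$. We let $U$ be spanned by the real and imaginary parts of $\psi_0$ and $N\psi_0$. Its signature is $(2,0)$ for $\nu=0$ and $(2,2)$ for $\nu=1$.

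It remains to prove that $N$ vanishes on $U^\perp$. Assume the contrary. The space $U^\perp$ has only one positive direction, and $N(U^\perp)$ has even dimension, so it is not isotropic. Thus $Q(x,x)\neq0$ for some $x\in U^\perp$, and $Q(x,x)<0$ by the observation on signatures. This excludes $\nu=2$.

Let $\nu\le1$ and put $\ell=N^2x$. Then $q(\ell)=0$ and $q(x,\ell)>0$. Adding a multiple of $\ell$ to $x$, we may assume that $q(x)>0$. Consider the vector
$$
\psi^\dagger=y^{-\nu}e^{-2iyN}\overline{\psi(t)}.
$$
Since $N^{\nu+1}\bar\psi_0=0$ and $N^3=0$, it is a holomorphic function of $t'=y^2\bar t$ and $\eta=y^{-1}$. The value of $q(\psi,\psi^\dagger)$ at $t=t'=\eta=0$ is the leading coefficient of $P$. So the formula
$$
\Pi(v)=v-\frac{q(v,\psi^\dagger)\,\psi+q(v,\psi)\,\psi^\dagger}{q(\psi,\psi^\dagger)}
$$
defines a holomorphic function $\Pi(t,t',\eta)$ near the origin. For $t=t'=0$ both $\psi$ and $\psi^\dagger$ lie in $U_\bbC$, so $\Pi(0,0,\eta)$ fixes $x$, $Nx$ and $\ell$.

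The operator $e^{zN}\Pi e^{-zN}$ is the orthogonal projection to $H^{1,1}(X_z)$. Hence the class $a_\lambda(z)$ of Proposition \ref{prop_key} is the $(1,1)$-part of the real class $e^{sN}(y^{-2}x+\lambda\ell)$. By (\ref{eqn_a}), for $\lambda,s\in[0,1]$ and $y\gg0$ we have
$$
q(a_\lambda)=y^{-4}q(x)+2\lambda y^{-2}q(x,\ell)+O(|t|y^4)>0.
$$
By continuity, after possibly replacing $x$ by $-x$, all these classes lie in the positive cones of the fibres. So they are pseudoeffective. Proposition \ref{prop_key} gives $\ell=0$, a contradiction.
\end{proof}

The next statement is \cite[Proposition 3.5]{So}. We include a proof to show that no polarization is needed.

\begin{lem}\label{lem_mon}
The logarithm of the monodromy on $H^\bullet$ is given by the action of $N|_V\in\frso(V,q)$.
\end{lem}

\begin{proof}
Let $T$ be the monodromy on $H^\bullet$, and let $T'$ be the exponential of the action of $N|_V$. Both are unipotent ring automorphisms, and they agree on $V$. Since the action of $\frso(V,q)$ is defined by the cup product, $T$ commutes with $T'$, and $T^{-1}T'$ commutes with $\frso(V,q)$. So $T^{-1}T'$ is unipotent and preserves the Hodge decomposition of a fibre and a K\"ahler class on it. It then preserves the Hodge metric, and must be the identity.
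\end{proof}

\subsection{Main result}

\begin{thm}\label{thm_main}
Let $\pi\colon\XX\to\Delta$ be a proper morphism of complex spaces that is smooth over $\Delta^*$, with simple hyperk\"ahler fibres over $\Delta^*$. Then the limit mixed Hodge structure on $H^k$ exists for every $k$. These structures are of Hodge-Tate type for all $k$ if and only if $N^2\neq0$ on $H^2$.
\end{thm}

\begin{proof}
We pass from $H^2$ to $H^k$ by the action of $\frso(V,q)$, as is done in \cite{So}, \cite{GKLR} and \cite{HLSY} in the projective case. By Lemma \ref{lem_mon} and section \ref{sec_hk} we have $e^{-zN}F_z^\bullet=F^\bullet_{\psi(t)}$. So the limit filtration exists and equals $F^\bullet_{\psi_0}$. Recall that if $N$ is the lowering element of an $\frsl_2$-triple in $\frso(V_\bbC,q)$ with neutral element $A$, then $W_mH^k_\bbC$ is the sum of the eigenspaces of $A$ with eigenvalues $\le m-k$. Note also that every $h_{v,v'}$ is conjugate to $h_{\sigma,\bar\sigma}$, so its eigenvalues on $H^k$ lie in $\bbZ-k/2$. We go through the cases of Proposition \ref{prop_types}.

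In case (I) the operator $h=h_{\psi_0,\bar\psi_0}$ satisfies $\bar h=-h$. So $F^\bullet_{\lim}$ is a pure Hodge structure of weight $k$ on $H^k$. On $H^2$ it has $h^{2,0}=1$.

In case (II) let $y_0$ be the root of $P$. Replacing $\psi_0$ by $e^{iy_0N}\psi_0$ does not change the filtration induced on $\mathrm{gr}^W$, so we may assume that $q(\psi_0,\bar\psi_0)=0$. The plane $\langle\psi_0,N\bar\psi_0\rangle$ is then orthogonal to its conjugate, and $h=h_{\psi_0,N\bar\psi_0}$ commutes with $\bar h$. The sum $h+\bar h$ is the neutral element of an $\frsl_2$-triple, whose other elements are $N$ and a multiple of $\psi_0\wedge\bar\psi_0$. Let $I^{p,p'}\subset H^k_\bbC$ be the subspace on which $h=p-k/2$ and $\bar h=p'-k/2$. This bigrading splits both filtrations and satisfies $\overline{I^{p,p'}}=I^{p',p}$. So we get a MHS. On $H^2$ it has $h^{2,1}=1$.

In case (III) the subspace $U'=\langle\psi_0,N\psi_0,N^2\psi_0\rangle\subset V_\bbC$ is non-degenerate and $N$-invariant. Since $N$ has rank two, it lies in $\frso(U')\simeq\frsl_2$. For $h=h_{\psi_0,N^2\psi_0}$ we have $h\in\frso(U')$ and $[2h,N]=-2N$, so $2h$ is a neutral element for $N$. Let $I^p\subset H^k_\bbC$ be the subspace on which $h=p-k/2$. Then
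$$
F^p_{\lim}=\bigoplus_{j\ge p}I^j,\qquad W_{2p}=W_{2p+1}=\bigoplus_{j\le p}I^j.
$$
So $\mathrm{gr}^W_{2p+1}=0$ and $\mathrm{gr}^W_{2p}$ is pure of type $(p,p)$. This is a MHS of Hodge-Tate type.
\end{proof}

\begin{rem}
By Lemma \ref{lem_volume} the volume $\int_{X_t}\Omega\wedge\bar\Omega$ grows like $|\log|t||^{\nu n}$. So for all hyperk\"ahler degenerations three notions of maximality agree: maximal unipotency on $H^2$, the condition of Deligne, and the maximal growth of the volume used by Kontsevich and Soibelman \cite{KS}. At the other extreme, if the monodromy on $H^2$ is finite, then the periods converge to a point of the period domain.
\end{rem}

\subsection{Manifolds without holomorphic two-forms}

Proposition \ref{prop_key} also applies to other fibres, for example to strict Calabi-Yau manifolds of dimension at least three.

\begin{cor}\label{cor_CY}
Let $\pi$ be a degeneration whose smooth fibres have $h^{1,0}=h^{2,0}=0$. Then the monodromy on $H^2$ has finite order, and the limit mixed Hodge structure on $H^k$ exists for every $k$.
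\end{cor}

\begin{proof}
By \cite[Theorem 0.9]{DP}, outside a countable set of parameters the K\"ahler cones are invariant under the $(1,1)$-part of the Gauss-Manin connection. As $h^{2,0}=0$, they all coincide with one open convex cone $K\subset V_\bbR$, which is preserved by $e^{\pm N}$. Let $a\in K$. Then $\ell=N^2a=\lim 2m^{-2}e^{mN}a$ lies in $\bar K$. For $x=a+\ell$ and $s\in[0,1]$ we have
$$
e^{sN}x=(1-s)a+s\,e^Na+\Big(1+\frac{s^2-s}{2}\Big)\ell\in K.
$$
Proposition \ref{prop_key} with $\Pi=\mathrm{id}$ gives $\ell=0$. Now $a+mNa\in K$ for all $m\in\bbZ$. Since $\bar K$ contains no lines, $Na=0$. So $N=0$ on $V$.

A rational class in $K$ is therefore invariant, of type $(1,1)$ on all fibres, and ample on one of them. The associated Hodge-Riemann forms on the primitive Hodge bundles are everywhere non-degenerate, hence everywhere definite. So the variations of Hodge structures are polarizable, and \cite[Theorems 4.9 and 6.16]{Sch} apply.
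\end{proof}

\section{Existence of non-K\"ahler maximal degenerations}\label{sec_examples}

We finish with two examples, both based on classical constructions.

\subsection{A degeneration with no real polarization}

Fix $\alpha,\beta\in\bbC$ with $\Im\alpha\cdot\Im\beta<0$, and consider the tori
$$
T_t=(\bbC^*)^2/\langle(t,e^{2\pi i\alpha}),(e^{2\pi i\beta},t)\rangle.
$$
We fill in this family as in \cite{Mu}. Let $\mathcal{T}\to\Delta$ be the toric family with general fibre $\bbC^*$ whose central fibre is an infinite chain of projective lines. The action of $\bbZ^2$ extends to $\mathcal{T}\times_\Delta\mathcal{T}$. In the coordinates $\log|w_j|/\log|t|$ its generators are translations by vectors close to the standard basis. So for small $\Delta$ the action is properly discontinuous, and the quotient is proper over $\Delta$. Divide by $\pm1$, blow up the closure of the nodes of the general fibres, and take the relative Douady space of $n$ points. The result is a hyperk\"ahler degeneration of dimension $2n$.

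Up to a positive factor, $V_\bbR$ is the orthogonal sum of $H^2(T_t,\bbR)$ and a negative definite space. In turn, $H^2(T_t,\bbR)$ is the sum of the space of $2\times2$ matrices, with the form $\det$, and a hyperbolic plane with isotropic basis $\ell,\ell'$, where $q(\ell,\ell')=\frac12$. The period is
$$
\ell'+Z-\det(Z)\,\ell,\qquad Z=z\cdot\mathrm{Id}+Z_0,\qquad Z_0=\begin{pmatrix}0&\beta\\ \alpha&0\end{pmatrix}.
$$
It is quadratic in $z$, so $N^2\neq0$. A real class orthogonal to all periods has no $\ell'$-component, and its matrix component is orthogonal to $\mathrm{Id}$ and $\Im Z_0$. These two matrices span a maximal positive subspace for $\det$, so the class has $q\le0$. Thus the total space is not K\"ahler over any punctured neighbourhood of $0$, even after a base change. By Theorem \ref{thm_main} the limit MHS are nevertheless of Hodge-Tate type.

\subsection{A family with no central fibre}

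Let $S$ be an elliptic K3 surface with a section of infinite order, and let $X=S^{[n]}$. A power of the translation by this section induces an automorphism $f$ of $X$ that fixes the symplectic form and acts on $H^2$ as $e^N$, with $N^2\neq0$. The quotient of $X\times\tilde\Delta$ by $(f,\tau)$ is a smooth proper family over $\Delta^*$ with maximally unipotent monodromy and constant period. Here $W_0H^2$ is the image of $N^2$, which is non-zero and contained in $F^1_{\lim}$. So the two filtrations do not form a mixed Hodge structure. Hence Theorem \ref{thm_main} is false for families given only over $\Delta^*$. It also follows that this family can not be completed to a proper family over the disc.

\end{document}
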